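\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\p{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On the classification of dimension-preserving reductions
of the Manakov-Santini hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the differential constraints, of arbitrary order, that are
compatible with the Manakov-Santini hierarchy and do not lower its dimension.
There are exactly two types. In the first, the logarithm of the Poisson
bracket of the Lax and Orlov functions is the sum of a function of $L$ and a
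function whose derivative in the spectral variable $p$ is rational. These
reductions are given by one explicit formula. In the second, $L_x/L_p$ is
rational in $p$, so that $L$ is a finite-component function of
Gibbons-Tsarev type. It follows that the equations for an unconstrained $L$
split off only for Bogdanov's interpolating reductions and their
superpositions. We also solve the problem of Pavlov, Chang and Chen on the
reductions of the Manakov-Santini bi-chain to a single chain, and give
dressing data leading to reductions of the first type.
\end{abstract}

\section{Introduction}
The subject of this paper is the hierarchy of the Manakov-Santini system
\cite{MS06,MS07}
\begin{equation}
\begin{aligned}
u_{xt} &= u_{yy}+(uu_x)_x+v_xu_{xy}-u_{xx}v_y,\\
v_{xt} &= v_{yy}+uv_{xx}+v_xv_{xy}-v_{xx}v_y.
\end{aligned}
\label{MS}
\end{equation}
The system expresses the commutativity of the vector fields
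\begin{equation}
\begin{aligned}
X_1&=\p_y-(p-v_x)\p_x+u_x\p_p,\\
X_2&=\p_t-(p^2-v_xp+u-v_y)\p_x+(u_xp+u_y)\p_p,
\end{aligned}
\label{Lax}
\end{equation}
and it describes locally all three-dimensional Lorentzian Einstein-Weyl
structures \cite{DFK}. Some constraints on (\ref{MS}) leave it
(2+1)-dimensional. Thus $v=0$ gives the dKP equation, $u=0$ gives Pavlov's
equation \cite{Pavlov03}, and $v_x=\alpha u$ gives Dunajski's interpolating
system \cite{Dun08}.

Bogdanov \cite{B10} included the first and the third of these constraints in
the series of reductions
\begin{equation}
\ln J=\alpha (L^k)_-,
\label{Bog}
\end{equation}
where $J$ is the Poisson bracket of the Lax function $L$ and the Orlov
function $M$. He later developed such constructions for other hierarchies
\cite{B11,B12,B25}. Further examples for (\ref{MS}) are known. The constraint
$u=v_y$ is discussed in \cite{PCC}. Reductions in which $J$ is proportional to
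a power of $L$ lead from hierarchies of Manakov-Santini type to the $r$-th
dispersionless systems \cite{Sz}. In \cite{B21} a reduction of (\ref{MS}) is
defined by an adjoint wave function $(p-q)^\kappa$, and products of such
factors are used together with a waterbag ansatz. All these reductions were
found from an ansatz and, to our knowledge, no completeness result is
available. A special case of the classification problem was posed by Pavlov,
Chang and Chen \cite[Section 2]{PCC}: find all reductions in which the
coefficients of $L$ are functions of the coefficients of $\ln J$.

We consider arbitrary polynomial or analytic constraints on the coefficients
of $L$ and $M$. They may contain derivatives of any order and may depend
explicitly on the times. Our main result (Theorem~\ref{main}) is that a
reduction which does not lower the dimension either makes $L_x/L_p$ rational
in $p$, or has the form
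\begin{equation}
\ln J=P(L)_-+\sum_{i=1}^N\kappa_i\ln\frac{p-q_i}{L}
+\sum_{i=1}^N\sum_{j=1}^{m_i}\frac{c_{ij}}{(p-q_i)^j}.
\label{red}
\end{equation}
Here $P$ is a Laurent series with constant coefficients, the $\kappa_i$ are
constants, and $L$, $q_i$, $c_{ij}$ obey no further constraint.

Section~\ref{sclass} shows that every formula (\ref{red}) defines a reduction,
and Section~\ref{scomplete} proves the classification. In
Section~\ref{ssplit} we deduce a converse to the splitting result of
\cite{B10} and solve the problem of \cite{PCC}. Dressing data are discussed in
Section~\ref{sdress}.

\section{Manakov-Santini hierarchy}
We use the Lax-Sato form of the hierarchy \cite{BDM07,BCC,B10}. Put
\[
L=p+\sum_{n\geqslant1}u_np^{-n},\qquad
M=\sum_{n\geqslant0}t_nL^n+\sum_{n\geqslant1}v_nL^{-n},
\]
with $x=t_0$, $y=t_1$, $t=t_2$, $\p_n=\p/\p t_n$, and
\[
J=L_pM_x-L_xM_p=L_p\Bigl(1+\sum_{n\geqslant1}(\p_xv_n)L^{-n}\Bigr),\qquad
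h=\ln J=\sum_{n\geqslant1}h_np^{-n}.
\]
The difference $h_n-\p_xv_n$ is a polynomial in $u_j$, $\p_xv_j$ with $j<n$,
so $M$ is recovered from $L$ and $h$ by quadratures. We write $u=u_1$, $v=v_1$
and $w=h_1=v_x$. The subscripts $+$ and $-$ denote the projections to
nonnegative and negative powers of $p$. Let
\[
X_n=\p_n-A_n\p_x+B_n\p_p,\qquad
A_n=\Bigl(\frac{L^nL_p}{J}\Bigr)_+,\quad B_n=\Bigl(\frac{L^nL_x}{J}\Bigr)_+ .
\]
The hierarchy consists of the commuting flows $X_nL=X_nM=0$. In terms of $L$
and $h$ it reads \cite{BCC,B10}
\begin{equation}
X_nL=0,\qquad X_nh=C_n,\qquad C_n=\p_xA_n-B_n',
\label{hier}
\end{equation}
where a prime on $A_n$, $B_n$ means $\p_p$. In particular $A_1=p-w$,
$B_1=u_x$, $C_1=-w_x$, and $h_2=v_y+\frac12v_x^2$. The flow $n=1$ of
(\ref{hier}) is the hydrodynamic bi-chain of \cite{PCC}.

The polynomial $A_n$ is monic of degree $n$, and its coefficients are
polynomials in $u_j$, $h_j$. The coefficients of $B_n$ and $C_n$ are linear
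and homogeneous in $\p_xu_j$, $\p_xh_j$. For arbitrary series $L$, $h$ of the
above form,
\begin{equation}
(A_nh_x-B_nh_p+C_n)_+=0.
\label{plus}
\end{equation}
Indeed, the expression in brackets vanishes if the projections in $A_n$, $B_n$
are omitted, because $(L^nL_p)_x=(L^nL_x)_p$, and the discarded parts
contribute only negative powers of $p$.

We shall also need the series
\[
s=-L_x/L_p,\qquad e_n=A_n's+B_n'.
\]
Differentiation of $X_nL=0$ with respect to $p$ and $x$ gives
\begin{equation}
X_nL_p=-e_nL_p,\qquad X_1s=s^2-w_xs+u_{xx}.
\label{Ric}
\end{equation}

\section{A class of reductions with movable singularities}
\label{sclass}
The data in formula (\ref{red}) are a formal series
$P(\lambda)=\sum_{j\leqslant k}\alpha_j\lambda^j$ with constant coefficients,
integers $N\geqslant0$ and $m_i\geqslant0$, and constants $\kappa_i$, with
$\kappa_i\neq0$ if $m_i=0$. The $q_i$ and $c_{ij}$ are new fields. We assume
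that the $q_i$ are distinct and that $c_{im_i}\neq0$ if $m_i>0$. The number of
new fields is
\[
d=\sum_{i=1}^N(m_i+1).
\]
Put $F(\lambda)=P(\lambda)-\kappa\ln\lambda$, where $\kappa=\sum\kappa_i$.
Then (\ref{red}) becomes
\begin{equation}
h=F(L)+G,\qquad
G=-P(L)_++\sum_i\kappa_i\ln(p-q_i)+\sum_{i,j}\frac{c_{ij}}{(p-q_i)^j}.
\label{FG}
\end{equation}
All functions of $p$ are expanded at infinity, with $\ln p$ adjoined formally.
The derivative $G_p$ is rational, and its denominator has degree $d$.
Introduce the polynomials
\[
E_{ni}=\frac{(A_n(p)-A_n(q_i))\p_xq_i+B_n(p)-B_n(q_i)}{p-q_i}.
\]

\begin{prop}\label{exist}
Let $J$ be given by (\ref{red}). The equations
\begin{equation}
\begin{aligned}
\p_nL&=A_nL_x-B_nL_p,\\
\p_nq_i&=A_n(q_i)\p_xq_i+B_n(q_i),\\
\p_nc_{ij}&=\mathop{\rm res}_{p=q_i}\sum_{l=1}^{m_i}
(A_n\p_xc_{il}+lc_{il}E_{ni})(p-q_i)^{j-l-1}
\end{aligned}
\label{redh}
\end{equation}
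define commuting flows on the unconstrained fields $u_k$, $q_i$, $c_{ij}$, and
they imply (\ref{hier}).
\end{prop}
\textbf{Proof} The second equation gives $X_n(p-q_i)=(p-q_i)E_{ni}$. Hence
$X_n\ln(p-q_i)$ is a polynomial, and
\[
X_n\sum_l\frac{c_{il}}{(p-q_i)^l}
=\sum_l\frac{\p_nc_{il}-A_n\p_xc_{il}-lc_{il}E_{ni}}{(p-q_i)^l}.
\]
The third equation says that this function has no pole at $q_i$. Since
$X_nF(L)=0$, the series $X_nh-C_n$ is a polynomial in $p$. By (\ref{plus}) it
contains only negative powers, so it is zero.

The commutator of two flows (\ref{redh}) therefore annihilates all $u_k$ and
$h_k$. The fields $q_i$, $c_{ij}$ are read off from the rational function
$G_p=h_p-F'(L)L_p$. They are thus algebraic over the field generated by $u_k$,
$h_k$, and the commutator annihilates them too. \eop

The class is characterized by the rationality of $G_p$ alone.

\begin{prop}\label{rational}
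Let $L$, $h$ satisfy (\ref{hier}). Suppose that $h_p-f(L)L_p$ is rational in
$p$ for some series $f(\lambda)=\sum_{j\leqslant m}f_j\lambda^j$ with constant
coefficients. Then (\ref{red}) holds, with $F'=f$.
\end{prop}
\textbf{Proof} Let $F=P-\kappa\ln\lambda$ be a primitive of $f$, and let
$G=h-F(L)$. Integrating the partial fractions of $G_p$, we write $G$ as the
sum of a polynomial and of logarithms and poles as in (\ref{FG}). As $h$
contains only negative powers of $p$, the polynomial is $-P(L)_+$ and
$\sum\kappa_i=\kappa$.

It remains to show that each $\kappa_i$ is constant. Since $X_nG=C_n$, the sum
$\sum\psi_i\ln(p-q_i)$ is rational, where
$\psi_i=\p_n\kappa_i-A_n\p_x\kappa_i$. Suppose that the polynomials $\psi_i$
are not all zero, and let $k$ be their largest degree. After $k$
differentiations we see that $\sum\psi_i^{(k)}\ln(p-q_i)$ is rational. This is
impossible, because its derivative has a nonzero residue. So $\psi_i=0$, and
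$\deg A_n=n$ gives $\p_x\kappa_i=\p_n\kappa_i=0$ for all $n\geqslant1$. \eop

The negative powers in $P$ can be removed by a linear change of times. Indeed,
if $J$ is divided by a series $\sum_{k\geqslant0}\gamma_kL^{-k}$ with constant
coefficients and $\gamma_0=1$, then $\p_n$ is replaced by
$\sum_{k=0}^n\gamma_k\p_{n-k}$. We keep these terms because they are needed in
Section~\ref{ssplit}.

\subsection*{Examples}
For $N=0$ and $P=\alpha\lambda^k$ we recover (\ref{Bog}). For $P=0$ and
$m_i=0$ we get $e^G=\prod(p-q_i)^{\kappa_i}$, which is the ansatz of
\cite{B21}. Products of this form also occur in the pseudopotentials of
Odesskii and Sokolov \cite{OS}.

The simplest mixed case is
\[
J=e^{\alpha(L-p)}\Bigl(\frac{p-q}{L}\Bigr)^{\kappa},\qquad\text{where}\quad
q=\frac{\alpha u-v_x}{\kappa}.
\]
The simplest case with an essential singularity at a movable point is
\[
J=\exp\frac{c}{p-q},\qquad\text{where}\quad c=v_x,\quad
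q=\frac{v_y}{v_x}+\frac{v_x}{2}.
\]
The expressions for $q$ and $c$ come from the coefficients $h_1$, $h_2$. In
both cases the second equation (\ref{redh}) gives the differential reduction
of system (\ref{MS}),
\[
u_x=q_y-(q-v_x)q_x .
\]

\section{Classification of reductions}
\label{scomplete}
Let $\cR$ be the ring of polynomials in the variables $t_n$, $\p_x^ju_n$,
$\p_x^jv_n$, or the ring of germs at a fixed point of analytic functions of
these variables. In both cases each element depends on finitely many
variables. The hierarchy defines commuting total derivatives $\p_n$ on $\cR$.

By a \emph{reduction} we mean a nonzero prime ideal $I\subset\cR$ such that
$\p_nI\subset I$ for all $n\geqslant0$. In other words, it is an irreducible
system of constraints preserved by all flows. Let $\cF$ be the algebraic
closure of the field of fractions of $\cR/I$. The $\p_n$ extend uniquely to
$\cF$. An element of $\cF$ is a \emph{constant} if all $\p_n$ annihilate it.

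We measure the size of a reduction by linearization, as is usual in
differential algebra \cite{Johnson}. Let $\cP=\cF((D^{-1}))$ be the skew field
of pseudodifferential operators in $D=\p_x$, and put $\eps=D^{-1}$. Let
$\Omega^0$ be the left vector space over $\cP$ with basis $\delta u_n$,
$\delta v_n$. For $\Phi\in\cR$ put
\[
\delta\Phi=\sum_{n,j}\Bigl(\frac{\p\Phi}{\p(\p_x^ju_n)}D^j\delta u_n
+\frac{\p\Phi}{\p(\p_x^jv_n)}D^j\delta v_n\Bigr).
\]
The elements $\delta u_n$, $\delta h_n$ form another basis of $\Omega^0$. The
flows act on $\Omega^0$ by
$\p_n(Q\,\delta\xi)=(\p_nQ)\delta\xi+Q\,\delta(\p_n\xi)$, where $\xi$ is $u_m$
or $v_m$ and $\p_n$ differentiates the coefficients of $Q\in\cP$. They commute
with each other, with $D$ and with $\delta$.

Let $\cN$ be the $\cP$-span of $\delta I$, and let $\Omega=\Omega^0/\cN$. The
flows descend to $\Omega$, and $\delta$ induces a derivation $\cF\to\Omega$
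commuting with them. It vanishes on constants, since
$D\delta c=\delta\p_xc$. The dimension of $\Omega$ over $\cP$ is the number of
functions of $x$ left arbitrary by the linearized constraints. It is finite
for (1+1)-dimensional reductions. We say that a reduction \emph{preserves the
dimension} if $\dim\Omega=\infty$.

\begin{theorem}\label{main}
For a reduction that preserves the dimension, exactly one of the following
statements holds.

{\rm(A)} The bracket $J$ has the form (\ref{red}), with constant $\alpha_j$,
$\kappa_i$ and with $q_i,c_{ij}\in\cF$. The elements $\delta u_n$,
$\delta q_i$, $\delta c_{ij}$ form a basis of $\Omega$, so these fields obey
no constraint.

{\rm(B)} The ratio $L_x/L_p$ is rational in $p$. The $\delta u_n$ span a
finite-dimensional subspace of $\Omega$, and the $\delta h_n$ are linearly
independent.
\end{theorem}

By Proposition~\ref{exist}, every choice of data in (A) occurs. In case (B)
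the functions $\p_nL/L_p=-A_ns-B_n$ are proper fractions with a common
denominator. The matrix $(\p_nu_m)$ therefore has finite rank, so $L$ depends
on the times through finitely many parameters and satisfies equations of
L\"owner type. Each solution of the Gibbons-Tsarev system \cite{GT} gives such
a reduction, with $h$ left free \cite[Section 6]{PCC}. These reductions depend
on arbitrary functions, and we do not enumerate them.

The idea of the proof is that the principal symbols of the linearized
constraints determine a rational function of $p$, and that the flows impose
transport equations on it. This is an algebraic analogue of the propagation of
polarization along bicharacteristics \cite{Dencker}; no result of that theory
is used.

\subsection*{Symbols}
Let $\Lambda^0\subset\Omega^0$ consist of the combinations of $\delta u_n$,
$\delta h_n$ with operator coefficients of order $\leqslant0$, and let
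$\Lambda$ be its image in $\Omega$. The quotients
\[
V^0=\Lambda^0/\eps\Lambda^0,\qquad V=\Lambda/\eps\Lambda
\]
are vector spaces over $\cF$. The class $\bar\theta$ of an element $\theta$ is
called its \emph{symbol}. Elements whose symbols are independent over $\cF$
are independent over $\cP$. To see this, multiply a relation by a power of $D$
so that the largest order of its coefficients is zero, and take symbols.

The flows (\ref{hier}) are of first order in $x$. Hence $\eps\p_n$ preserves
$\Lambda^0$ and $\Lambda$, and induces commuting $\cF$-linear operators $K_n$
on $V^0$ and $V$. Put
\[
K=K_1+w,\qquad U=\overline{\delta u},\quad W=\overline{\delta w},\qquad
\ell=\overline{\delta L},\quad \eta=\overline{\delta h}.
\]
Here and below, operators and symbols are applied to Laurent series in
$p^{-1}$ coefficientwise. For $\rho\in\Lambda((p^{-1}))$ both $\eps X_n\rho$
and $X_n\eps\rho$ belong to $\Lambda((p^{-1}))$, and
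\begin{equation}
\overline{\eps X_n\rho}=\overline{X_n\eps\rho}=(K_n-A_n(p))\bar\rho .
\label{sym}
\end{equation}
The same is true for $\Lambda^0$.

We call a series \emph{finite} if its coefficients span a finite-dimensional
space over $\cF$. Equivalently, it is a finite sum
$\sum\varphi_i\theta_i$, with $\varphi_i\in\cF((p^{-1}))$ and $\theta_i$
independent of $p$. The sign $\equiv$ means equality modulo finite series.
Finiteness is preserved by multiplication by $\cF((p^{-1}))$, by $\p_p$, $D$,
$\p_n$, $K$, and by taking symbols. A finite series of symbols has a finite
lift. Linearization of (\ref{hier}) gives
\begin{equation}
\begin{aligned}
X_n\delta L&=L_x\delta A_n-L_p\delta B_n\equiv0,\\
X_n\delta h&=h_x\delta A_n-h_p\delta B_n+\delta C_n\equiv0,
\end{aligned}
\label{lin}
\end{equation}
because $A_n$, $B_n$, $C_n$ are polynomials.

\begin{lemma}\label{free}
The space $V^0$ is a free $\cF[K]$-module with generators $U$, $W$. We have
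$K_n=A_n(K)$ and
\begin{equation}
(p-K)\ell=L_pU,\qquad (p-K)\eta=W+h_pU.
\label{res}
\end{equation}
These statements hold also for $I=0$.
\end{lemma}
\textbf{Proof} To get (\ref{res}), apply $\eps$ to (\ref{lin}) with $n=1$ and
take symbols. The operator $p-K$ has the inverse $\sum_{j\geqslant0}K^jp^{-j-1}$.
Hence
\begin{equation}
\overline{\delta u_n}\in K^{n-1}U+\sum_{j<n-1}\cF K^jU,\qquad
\overline{\delta h_n}\in K^{n-1}W+\cF[K]U.
\label{tri}
\end{equation}
The left-hand sides form a basis of $V^0$, so the module is free.

By (\ref{sym}) and (\ref{lin}), $K_n\ell\equiv A_n(p)\ell$. By (\ref{res}),
$A_n(p)\ell\equiv A_n(K)\ell$. The same holds for $\eta$. Since the
coefficients of $\ell$ and $\eta$ span $V^0$, the image of $K_n-A_n(K)$ is
finite-dimensional. It is also $K$-invariant, and in a free module such a
subspace is zero. \eop

\begin{lemma}\label{rank}
If the reduction preserves the dimension, then $V$ is the quotient of the
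module $V^0$ by a single relation
\begin{equation}
a(K)W=b(K)U,
\label{ab}
\end{equation}
where $a$, $b$ are polynomials over $\cF$, not both zero.
\end{lemma}
\textbf{Proof} We have $V=V^0/\bar\cN$, where $\bar\cN$ is the submodule of
symbols of elements of $\cN\cap\Lambda^0$.

Suppose that $\cN=0$. Then $I$ is closed under partial derivatives in the
field variables. Being invariant, it is also closed under partial derivatives
in the times. But some derivative of a nonzero element of $\cR$ is invertible,
a contradiction. So $\cN\neq0$. Multiplying a nonzero element of $\cN$ by a
power of $D$, we get $\bar\cN\neq0$.

Suppose that $\bar\cN$ has rank two. Let $\Omega^0_n$ be the $\cP$-span of
$\delta u_j$, $\delta h_j$ with $j\leqslant n$. For some $m$ there are
$\theta_1,\theta_2\in\cN\cap\Lambda^0\cap\Omega^0_m$ whose symbols are
independent over $\cF[K]$. The operator $\eps\p_1+w$ preserves
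$\cN\cap\Lambda^0$ and maps $\Omega^0_n$ to $\Omega^0_{n+1}$. The elements
$(\eps\p_1+w)^j\theta_i$ with $0\leqslant j\leqslant n-m$ lie in
$\cN\cap\Omega^0_n$ and have independent symbols. So the image of $\Omega^0_n$
in $\Omega$ has dimension at most $2n-2(n-m+1)<2m$ for every $n\geqslant m$.
This contradicts $\dim\Omega=\infty$.

Thus $\bar\cN$ has rank one. As $\cF[K]$ is a principal ideal domain,
$\bar\cN$ has one generator. \eop

\subsection*{Transport equations}
\begin{lemma}\label{transport}
Let $\xi$ be one of the series $\ell,\eta\in V((p^{-1}))$, and suppose that it
is not finite. Let $\varphi_n\in\cF((p^{-1}))$ and $\zeta\in V((p^{-1}))$
satisfy
\[
\varphi_n\xi\equiv(A_n(K)-A_n(p))\zeta,\qquad n\geqslant1.
\]
Then $\varphi_n=A_n'\varphi_1$.
\end{lemma}
\textbf{Proof} For $n=1$ we have $(K-p)\zeta\equiv\varphi_1\xi$, so
$(K-p)^2\zeta\equiv0$ by (\ref{res}). Taylor's formula now gives
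\[
\varphi_n\xi\equiv A_n'(p)(K-p)\zeta\equiv A_n'\varphi_1\xi.
\]
If $\varphi_n-A_n'\varphi_1$ were nonzero, we could divide by it, and $\xi$
would be finite. \eop

\begin{lemma}\label{rigid}
If $\varphi\in\cF((p^{-1}))$ satisfies $X_n\varphi=A_n'X_1\varphi$ for all
$n\geqslant1$, then $\varphi$ is a Laurent series in $L^{-1}$ with constant
coefficients.
\end{lemma}
\textbf{Proof} Write $\varphi=\sum_{i\leqslant m}f_iL^i$ with $f_i\in\cF$, and
put $\varphi_{[n]}=\sum(\p_nf_i)L^i$. Then
$X_n\varphi=\varphi_{[n]}-A_n\varphi_{[0]}$, and the hypothesis becomes
\begin{equation}
\varphi_{[n]}=A_n'\varphi_{[1]}+(A_n-A_n'A_1)\varphi_{[0]}.
\label{phin}
\end{equation}
Suppose that $\varphi_{[0]}$ and $\varphi_{[1]}$ are not both zero. Then for
some $k$ we have $\varphi_{[1]}=\mu p^k+\dots$ and
$\varphi_{[0]}=\nu p^{k-1}+\dots$, with $(\mu,\nu)\neq(0,0)$. The coefficient
of $p^{n+k-1}$ on the right of (\ref{phin}) is $n\mu-(n-1)\nu$, and it
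vanishes for at most one $n$. But the degree of the left side is at most $m$
for all $n$. This contradiction shows that $\varphi_{[0]}=\varphi_{[1]}=0$,
and then all $\varphi_{[n]}$ vanish. \eop

\subsection*{Proof of Theorem \ref{main}: the case $a\neq0$}
In this case $\cF[K]U$ is a free submodule of $V$, so $\ell$ is not finite.
Put
\[
f=\frac1{L_p}\Bigl(h_p+\frac{b(p)}{a(p)}\Bigr).
\]
By (\ref{res}) and (\ref{ab}),
\[
\eta-f\ell=\frac1{a(p)}\Bigl(\frac{a(p)-a(K)}{p-K}W
-\frac{b(p)-b(K)}{p-K}U\Bigr)\equiv0 .
\]
Hence $\delta h-f\delta L\equiv\eps\rho$ for some
$\rho\in\Lambda((p^{-1}))$. We apply $X_n$, use (\ref{lin}), and take symbols:
\[
-(X_nf)\ell\equiv(A_n(K)-A_n(p))\bar\rho .
\]
By Lemmas \ref{transport} and \ref{rigid}, $f$ is a series in $L$ with
constant coefficients. Since $h_p-fL_p=-b/a$, Proposition~\ref{rational} gives
(\ref{red}), with $d\leqslant\deg a$.

By (\ref{tri}) and (\ref{ab}), the symbols of all $\delta u_n$ and of
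$\delta h_1,\dots,\delta h_{\deg a}$ are independent. So the $\delta u_n$ are
independent, and the quotient of $\Omega$ by their span has dimension at least
$\deg a$. By (\ref{red}), this quotient is spanned by the $d$ elements
$\delta q_i$, $\delta c_{ij}$. Therefore $d=\deg a$, and these elements are a
basis of the quotient. This proves (A).

\subsection*{Proof of Theorem \ref{main}: the case $a=0$}
Now $V=\cF[K]W\oplus T$, where the first summand is free and $T=\cF[K]U$ is
finite-dimensional. Thus $\ell$ is finite, while $\eta\equiv(p-K)^{-1}W$ is
not. By (\ref{tri}) the $\delta h_n$ are independent. To get information on
$L$ we have to go one order further in $\eps$.

\emph{Step 1: construction of a rational function $r$.} Put
$\chi=\delta L/L_p$. By (\ref{Ric}) and (\ref{lin}),
\begin{equation}
X_n\chi\equiv e_n\chi,\qquad X_1\chi=s(\chi+\delta w)-D\delta u .
\label{chi}
\end{equation}
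Since $b(K)U=0$, the series $b(p)\bar\chi=b(p)(p-K)^{-1}U$ is a polynomial.
Lifting it to $\pi\in\Lambda[p]$, we get
\begin{equation}
\chi=\pi/b+\eps\rho,\qquad \rho\in\Lambda((p^{-1})).
\label{chi1}
\end{equation}
The second equation (\ref{chi}) becomes
\[
X_1\eps\rho=s(\chi+\delta w)-\tau,\qquad \tau=D\delta u+X_1(\pi/b).
\]
This equation shows that $\tau\in\Lambda((p^{-1}))$, and $b^2\tau$ is a
polynomial in $p$. So the component of $\bar\tau$ along $\cF[K]W$ is
$S(p,K)W$, where $S$ is rational in $p$ and polynomial in $K$. Put
\[
r=S(p,p),\qquad z=r-s .
\]
Take symbols in the equation for $\rho$. Series with coefficients in $T$ are
finite, so
\[
\bar\rho\equiv(p-K)^{-1}(S(p,K)-s)W\equiv z(p-K)^{-1}W\equiv z\eta .
\]
Together with (\ref{chi1}) this gives
\begin{equation}
D\chi\equiv z\,\delta h+\eps\rho_1,\qquad \rho_1\in\Lambda((p^{-1})).
\label{chi2}
\end{equation}

\emph{Step 2: the equation for $z$.} We have
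$X_nD=DX_n+(\p_xA_n)D-(\p_xB_n)\p_p$. Hence, by (\ref{chi}),
\[
X_nD\chi\equiv(e_n+\p_xA_n)D\chi+(\p_xe_n)\chi-(\p_xB_n)\chi_p .
\]
By (\ref{chi1}), the last two terms belong to $\eps\Lambda((p^{-1}))$ modulo
finite series. We substitute (\ref{chi2}) on both sides, use (\ref{lin}), and
take symbols:
\[
-\varphi_n\eta\equiv(A_n(K)-A_n(p))\bar\rho_1,\qquad
\varphi_n=X_nz-(e_n+\p_xA_n)z .
\]
Lemma~\ref{transport} gives $\varphi_n=A_n'\varphi_1$. For
$\gamma=zL_p^2e^{-h}$, equations (\ref{hier}) and (\ref{Ric}) yield
\[
X_n\gamma=L_p^2e^{-h}\bigl(X_nz-(2e_n+C_n)z\bigr)
=L_p^2e^{-h}(\varphi_n-A_n'sz)=A_n'X_1\gamma .
\]
By Lemma~\ref{rigid}, $\gamma=\gamma(L)$ has constant coefficients. In
particular $X_1\gamma=0$, that is, $X_1z=(2s-w_x)z$.

\emph{Step 3: $z=0$.} Adding the last equation to the second equation
(\ref{Ric}), we obtain
\[
X_1r=r^2-z^2-w_xr+u_{xx}.
\]
Since $r$ is rational, so is $z^2$. Suppose that $z\neq0$. Then
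$z^2=\gamma(L)^2e^{2h}L_p^{-4}$ implies
\[
2\delta h=\frac{\delta(z^2)}{z^2}-2\frac{\gamma'(L)}{\gamma(L)}\delta L
+\frac{4}{L_p}\p_p\delta L .
\]
The first term on the right is finite, because $z^2$ is rational. The other
two have finite symbols, because $\ell$ is finite. So $\eta$ is finite, a
contradiction.

Thus $z=0$ and $L_x=-rL_p$, where $r=O(p^{-1})$ is rational. This equation
expresses $\p_xu_n$ through $u_1,\dots,u_{n-1}$ and the finitely many
coefficients of the numerator and denominator of $r$. By induction, all
$\delta u_n$ lie in the span of the variations of these coefficients. This
proves (B). Statements (A) and (B) exclude each other, and the theorem is
proved. \eop

The definition of a reduction used here requires compatibility with all flows,
and allows only finitely many times in each constraint. It therefore does not
cover conditions such as $(\ln J-\alpha M)_-=0$, in which every coefficient
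involves infinitely many times.

\section{Reductions to a single chain}
\label{ssplit}
\subsection*{Splitting of the equations for $L$}
For the reductions (\ref{Bog}), the Lax-Sato equations for $L$ form a closed
system \cite{B10}. Theorem~\ref{main} gives the converse.

\begin{prop}
Suppose that a reduction leaves the $u_n$ unconstrained, and expresses each
$h_n$ through finitely many $u_m$, their $x$-derivatives and the times. Then
$\ln J=P(L)_-$. After a linear change of times,
\[
J=\exp\bigl(\alpha_1L_-+\alpha_2(L^2)_-+\dots+\alpha_k(L^k)_-\bigr).
\]
\end{prop}
\textbf{Proof} The $\delta u_n$ form a basis of $\Omega$. Hence case (A)
holds, with $d=0$. The negative powers in $P$ are removed as in
Section~\ref{sclass}. \eop

\subsection*{The problem of Pavlov, Chang and Chen}
In our notation the problem of \cite{PCC} is to find, for each
$n\geqslant0$, all relations $u_k=\hat u_k(h_1,\dots,h_{k+n})$, $k\geqslant1$,
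that are compatible with the bi-chain. Only the $y$-flow is involved. We work
locally, near a generic point.

\begin{prop}
Let each $\hat u_k$ be an analytic function of finitely many $h_j$, and
suppose that the $\hat u_k$ are not all constant. The relations
$u_k=\hat u_k$ are compatible with the $y$-flow if and only if they result
from eliminating $q_i$, $c_{ij}$ from (\ref{red}), for data such that
\begin{equation}
F'(\lambda)=\beta\lambda^{-d}+O(\lambda^{-d-1}),\qquad\beta\neq0.
\label{PCCcond}
\end{equation}
In this case $\hat u_k$ is a function of $h_1,\dots,h_{k+d}$, and
$\p\hat u_k/\p h_{k+d}=1/\beta$.
\end{prop}
\textbf{Proof} Suppose that the relations are compatible with the $y$-flow.
The flows (\ref{hier}) are linear and homogeneous in first derivatives. So for
a function $\Phi$ of $u_j$, $h_j$, the derivative $\p_n\Phi$ is obtained from
the covector $K_n\d\Phi$ by replacing differentials with $x$-derivatives.
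Compatibility with the $y$-flow thus means that, on the manifold
$u_k=\hat u_k$, the span of the covectors $\d(u_k-\hat u_k)$ is $K$-invariant.
By Lemma~\ref{free} it is invariant under all $K_n=A_n(K)$. Hence the
relations define a reduction of the whole hierarchy. For this reduction the
$\delta h_j$ are a basis of $\Omega$, and their symbols are a basis of $V$.
Since the $v_j$ are free, the constants of $\cF$ are complex numbers.

In case (B) the symbols of the $\delta h_j$ project to a basis of $\cF[K]W$.
Then $T=0$, so all $\d\hat u_k$ vanish, contrary to the assumption. Therefore
case (A) holds. Moreover $F'\neq0$, since otherwise $h$ would depend on
finitely many fields. Write $F'=\beta\lambda^{-m}+\dots$ with $\beta\neq0$ and
$m\in\mathbb Z$. From (\ref{red}),
\begin{equation}
\delta h=(F'(L)\delta L)_-+\sigma,\qquad
\sigma=-\sum_i\frac{\kappa_i\delta q_i}{p-q_i}
+\delta\sum_{i,j}\frac{c_{ij}}{(p-q_i)^j}.
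\label{dh}
\end{equation}
For $n\geqslant n_0=\max(m,0)$, let $Y_n$ be the span of
$\delta u_1,\dots,\delta u_{n-m}$ and of all $\delta q_i$, $\delta c_{ij}$.
Its dimension is $n-m+d$. By (\ref{dh}), the elements
$\delta h_1,\dots,\delta h_{n_0}$ lie in $Y_{n_0}$, and
$\delta h_n\in\beta\,\delta u_{n-m}+Y_{n-1}$ for $n>n_0$. Since the
$\delta h_n$ are a basis of $\Omega$, the first $n_0$ of them must be a basis
of $Y_{n_0}$. This gives $m=d$.

Conversely, assume (\ref{PCCcond}). By (\ref{dh}), $h_1,\dots,h_d$ depend only
on $q_i$, $c_{ij}$. This dependence is locally invertible. Indeed, $\sigma$ is
a proper fraction with a denominator of degree $d$, so it vanishes if it is
$O(p^{-d-1})$. The vanishing of its principal parts gives first
$\delta q_i=0$, and then $\delta c_{ij}=0$. Further, $h_{k+d}-\beta u_k$
depends only on $q_i$, $c_{ij}$ and $u_1,\dots,u_{k-1}$. We can therefore
solve successively for $u_k$ in terms of $h_1,\dots,h_{k+d}$. The resulting
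relations are compatible with all flows by Proposition~\ref{exist}. \eop

So solutions exist for every $n$, and they are grouped according to the
partitions $n=d=\sum(m_i+1)$. The two nontrivial examples of \cite{PCC} are
$h=L-p$, with $d=0$ and $F=\lambda$, and $J=L/(p-q)$, with $d=1$ and
$F=\ln\lambda$. An example with $d=2$ is
\[
\ln J=\frac{\alpha}{L}+\frac{c}{p-q},\qquad
c=h_1-\alpha,\quad q=\frac{h_2}{h_1-\alpha},\quad
u=\frac1\alpha\Bigl(\frac{h_2^2}{h_1-\alpha}-h_3\Bigr).
\]

\section{Reductions and the dressing data}
\label{sdress}
Solutions of the hierarchy can be obtained from the nonlinear Riemann problem
\begin{equation}
(L_{\rm in},M_{\rm in})=\mathbf R(L_{\rm out},M_{\rm out}),\qquad |p|=1,
\label{RH}
\end{equation}
where $\mathbf R(\lambda,\mu)$ is a local diffeomorphism of the plane
\cite{B10}. The functions marked `in' are analytic in the unit disc. Those
marked `out' are analytic outside it and have the expansions $L$, $M$ at
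infinity. We assume that $\mathbf R$ is analytic and that both pairs extend
analytically across the circle. The following condition is sufficient for a
solution to belong to the class (\ref{red}).

\begin{prop}
Let $F'(\lambda)$ be rational, and let $\omega$ be a meromorphic 1-form on
$\mathbb C^2$ such that
\begin{equation}
\d\ln\Delta+\mathbf R^*\omega+F'(\lambda)\,\d\lambda=0,
\label{dress}
\end{equation}
where $\Delta$ is the Jacobian of $\mathbf R$. Consider a solution of
(\ref{RH}) for which the curve $\Gamma\colon p\mapsto(L_{\rm in},M_{\rm in})$
does not lie in the polar set of $\omega$. Then $J_{\rm out}$ has the form
(\ref{red}).
\end{prop}
\textbf{Proof} On the circle we have $J_{\rm in}=\Delta J_{\rm out}$. By
(\ref{dress}),
\[
\p_p\bigl(\ln J_{\rm out}-F(L_{\rm out})\bigr)
=\p_p\ln J_{\rm in}+(\Gamma^*\omega)(\p_p).
\]
The left side is meromorphic outside the circle, including infinity, and the
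right side is meromorphic inside. So both are rational, and
Proposition~\ref{rational} applies. \eop

For $\omega=\d\Phi$, condition (\ref{dress}) says that $\mathbf R$ carries the
area form $e^{-F}\d\lambda\wedge\d\mu$ to a constant multiple of
$e^{\Phi}\d\lambda\wedge\d\mu$. The twisted area-preservation condition of
\cite{B10} corresponds to $F=-\Phi=\alpha\lambda^k$. Movable singularities
$q_i$ appear where the curve $\Gamma$ meets the poles of $\omega$.

\end{document}
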